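\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\cL}{\mathcal L}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\lchi}{\underline\chi}
\newcommand{\uchi}{\overline\chi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The irregular Lyapunov spectrum for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rational map and all $0\le\alpha\le\beta$ we determine the Hausdorff dimension of the set of points in the Julia set with lower Lyapunov exponent $\alpha$ and upper Lyapunov exponent $\beta$. In particular, we characterize the maps for which the formula known from the expanding case fails.
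\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a rational map of degree at least two, with Julia set $J$ and critical set $\Crit$. For $x\in J$ write $\lchi(x)$ and $\uchi(x)$ for the lower and the upper limit of $\frac1n\log|(f^n)'(x)|$, and $\chi(x)$ for the limit if there is one. This paper is about the Hausdorff dimension of the sets
\[
\cL(\alpha,\beta)=\{x\in J:\lchi(x)=\alpha,\ \uchi(x)=\beta\},\qquad \cL(\alpha)=\cL(\alpha,\alpha).
\]
The empty set is given dimension zero.

The answer involves the pressure
\[
P(t)=\sup_\mu\Big(h_\mu(f)-t\int\log|f'|\,d\mu\Big),
\]
where $\mu$ runs over the non-atomic invariant probability measures on $J$. For non-exceptional maps, and for all maps if $t\ge0$, this is the usual geometric pressure \cite{GPRR}. Let $t_0$ be its first zero, and put
\[
h(q)=\inf_{t\in\mathbb R}\big(P(t)+tq\big),\qquad F(q)=\frac{h(q)}q\quad(q>0).
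\]
The concave function $h$ is non-negative on a compact interval $[\alpha^-,\alpha^+]$ and equals $-\infty$ elsewhere. The condition $\alpha^->0$ is equivalent to the topological Collet--Eckmann condition \cite{PRS03}. If $\alpha^-=0$, then $F$ is non-increasing and one sets $F(0)=F(0+)=t_0$.

Let us review what is known. For expanding maps the identity $\dH\cL(\alpha)=F(\alpha)$ goes back to \cite{BPS,Wei}. Gelfert, Przytycki and Rams \cite{GPR1} proved that, if $J$ contains no critical point, then
\begin{equation}\label{classical}
\dH\cL(\alpha,\beta)=\min\{F(\alpha),F(\beta)\}\qquad(\alpha^-\le\alpha\le\beta\le\alpha^+,\ \beta>0).
\end{equation}
In the presence of critical points they obtained
\begin{equation}\label{known}
\dH\cL(\alpha,\beta)\ge\min\{F(\alpha),F(\beta)\}\qquad(\alpha^-\le\alpha\le\beta\le\alpha^+)
\end{equation}
and, for $\alpha>0$, the upper bound $\max_{[\alpha,\beta]}F$. They also showed that $\cL(\alpha)$ is empty for $-\infty<\alpha<\alpha^-$, and that $\{0<\uchi<\alpha^-\}$ and $\{\uchi>\alpha^+\}$ have dimension zero. With Rivera-Letelier they extended all this to exceptional maps \cite[Theorem~1]{GPRR}. In \cite[Theorem~2]{GPR2} they gave the upper bound $F(\beta)$ for interval maps (Appendix~A of that paper concerns rational maps), and they asked whether \eqref{classical} holds in general. On a further bound stated there, see Remark~\ref{rem}. As Przytycki's survey \cite{P18} points out, these papers leave open the size of the set of points with zero exponent, and whether $\chi(x)=-\infty$ can happen at a point that is not precritical.

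Our first result covers the maps with $\alpha^-=0$. Its main new content is the second formula. Note that $\dH J$ is not assumed to equal the hyperbolic dimension $t_0$.

\begin{theorem}\label{T1}
Let $f$ be a rational map with $\alpha^-=0$. Then
\[
\dH\cL(\alpha,\beta)=F(\beta)\quad(0\le\alpha\le\beta\le\alpha^+,\ \beta>0),\qquad \dH\cL(0)=\dH J .
\]
\end{theorem}

When $\alpha^->0$, the pressure must be supplemented by a second quantity. Fix a sufficiently small disc $D$ centered at a repelling periodic point that is not postcritical, and let $2D$ be the concentric disc of twice the radius. A \emph{loop} of length $T\ge1$ is a branch $g\colon 2D\to D$ of $f^{-T}$. It has a unique fixed point $y_g$. Put $a_k(g)=\log|(f^k)'(y_g)|$ and
\[
E(g)=a_T(g),\quad I_\alpha(g)=\max_{0\le k\le T}\big(\alpha k-a_k(g)\big),\quad O_\beta(g)=\max_{0\le k\le T}\big(a_k(g)-\beta k\big).
\]
For $q\le\beta$ let $\omega(q)=\omega_{\alpha,\beta}(q)\in[0,\infty]$ be the infimum of the numbers $w$ for which there are loops $g_i$ and numbers $n_i\to\infty$ with
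\begin{equation}\label{omega}
\limsup\frac{E(g_i)}{n_i}\le w,\quad \liminf\frac{I_\alpha(g_i)}{n_i}\ge q-\alpha,\quad \limsup\frac{O_\beta(g_i)}{n_i}\le\beta-q .
\end{equation}
Thus $\omega(q)$ is the least expansion of a single excursion which, after a long run with exponent $q$, brings the average down to $\alpha$ and never lifts it above $\beta$. No counting of orbits enters its definition. The function $\omega$ is non-decreasing and vanishes for $q\le\alpha$. Set
\[
G(\alpha,\beta)=\sup_{\alpha^-\le q\le\beta}\frac{h(q)}{q+\omega(q)} .
\]

\begin{theorem}\label{T2}
Let $f$ be a rational map with $\alpha^->0$. For every $\beta\in[\alpha^-,\alpha^+]$ and every real $\alpha\le\beta$,
\[
\dH\cL(\alpha,\beta)=\min\{F(\beta),G(\alpha,\beta)\}.
\]
\end{theorem}

This answers the question from \cite{GPR2}.

\begin{corollary}\label{C1}
Formula \eqref{classical} fails for some $\alpha,\beta$ if and only if $0<\alpha^-<\alpha^+$ and $J$ contains a critical point. In that case the set $\{\lchi<\alpha^-\}$ has positive dimension.
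\end{corollary}

The formula becomes explicit when the critical values are Lyapunov regular.

\begin{theorem}\label{T3}
In Theorem~\ref{T2}, assume that $J$ contains critical points, and that for each such point $c$ the exponent $\chi_c=\chi(f(c))$ exists and is finite. Let $d_c$ be the local degree at $c$, and let $\gamma_c=\max\{0,1-d_c\beta/\chi_c\}$. Then
\[
\dH\cL(\alpha,\beta)=\min\Big\{F(\beta),\ \max_{c}\ \sup_\sigma\frac{h(\alpha+(d_c-1)\sigma)}{\alpha+d_c\sigma}\Big\}.
\]
Here $\sigma$ runs over $[0,(\beta-\alpha)/(d_c-1+\gamma_c)]$ subject to $\alpha+(d_c-1)\sigma\ge\alpha^-$, and $\sup\emptyset=0$.
\end{theorem}

The term $\sigma=0$ is $F(\alpha)$. The other terms come from orbits that pass at distance $e^{-\sigma n}$ from $c$ at time $n$. This is a shrinking target effect in the sense of Hill and Velani \cite{HV}; see Ji \cite{Ji} for shrinking targets of non-hyperbolic rational maps. All three theorems above are accompanied by a result on negative exponents.

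\begin{theorem}\label{T4}
{\rm(a)} For every rational map the sets $\{\lchi<0,\ \uchi\le0\}$ and $\{\lchi=-\infty\}$ have Hausdorff dimension zero.

{\rm(b)} There are cubic polynomials for which $\cL(-\infty)$ contains a point that is not precritical.
\end{theorem}

If $J$ is not the whole sphere, then $\{\uchi>0\}$ has zero area (see \cite{P18}). So (a) gives $\chi=0$ Lebesgue almost everywhere on $J$. Levin, Przytycki and Shen \cite{LPS} proved this for unicritical polynomials, and Arima \cite{Ari} has a counterpart for unimodal maps.

Together with the results quoted above, these theorems give $\dH\cL(\alpha,\beta)$ for all rational maps and all $0\le\alpha\le\beta$. Among negative values of $\alpha$ one case stays open, namely $\alpha^-=0$ and $-\infty<\alpha<0<\beta$. There we only have the upper bound $F(\beta)$.

Section~\ref{s:tools} collects the tools. The main one is a covering estimate saying that close approaches to critical points carry no entropy. Section~\ref{s:neg} proves Theorem~\ref{T4}. Section~\ref{s:up} contains the upper bounds and the proof of Theorem~\ref{T1}. Section~\ref{s:low} contains the lower bounds and the remaining proofs.

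\section{Tools}\label{s:tools}

Distances and derivatives are spherical, and the sphere has diameter one. Put $\Crit_n=\bigcup_{k=1}^nf^k(\Crit)$. The letter $C$ denotes constants that may change from line to line. We use Koebe's theorem in its spherical form, which is valid for inverse branches of iterates on small discs. We also use repeatedly that \emph{no iterate of $f$ maps a small disc meeting $J$ into itself}.

\subsection{Pressure}\label{s:press}

Let $\Sigma$ be the largest finite forward invariant subset of $J$ with $f^{-1}(\Sigma)\setminus\Sigma\subset\Crit$; it may be empty. A point $z$ is \emph{safe} if it is not postcritical and $\log\dist(z,\Crit_n)=o(n)$. All points outside a set of dimension zero are safe.

If $D$ is small, there are two different loops of equal length. Indeed, one can use a power of the local inverse branch at the center of $D$, and a branch along a homoclinic orbit. Their limit set is expanding and has positive dimension. We fix five safe points $z_1,\dots,z_5\notin\Sigma$ in it. We need the following published facts.

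\begin{itemize}
\item[(P1)] $P(t)$ is the supremum of the topological pressures of $-t\log|f'|$ on compact invariant uniformly expanding subsets of $J\setminus\Sigma$ \cite[Section~3]{GPRR}.
\item[(P2)] For $t\ge0$ and each $i$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{y\in f^{-n}(z_i)}|(f^n)'(y)|^{-t}=P(t).
\]
For $t\le0$ the same holds if the sum is restricted to the points $y$ outside a sufficiently small neighborhood of $\Sigma$ \cite{PRS04}, \cite[Section~3]{GPRR}.
\item[(P3)] Let $Z$ be a set of $N$ points and $r<1/2$. Two points at distance at least $r$ from $Z$ can be joined by a chain of at most $C\big(\sqrt{N\log(1/r)}+\log(1/r)\big)$ discs whose doubles avoid $Z$ \cite[Lemma~3.1]{P99}.
\item[(P4)] If $\alpha^->0$, there are $r_1,\lambda\in(0,1)$ such that for $x\in J$ and $n\ge1$ every component of $f^{-n}(B(x,r_1))$ has diameter at most $e^{-\lambda n}$ \cite{PRS03}.
\end{itemize}

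Since $h$ is concave, $F(q)\ge\min\{F(q_1),F(q_2)\}$ for $q_1\le q\le q_2$. By convex duality,
\begin{equation}\label{hplus}
h_+(q):=\inf_{t\ge0}\big(P(t)+tq\big)=\max_{q'\le q}h(q').
\end{equation}

\subsection{Distortion along an orbit}

Let $\delta(x)=-\log\dist(x,\Crit)\ge0$. The function $|f'|$ is a smooth positive multiple of a product of powers of the chordal distances to the critical points. Hence there is $L\ge1$ such that, for all non-critical $x$ and all $y$,
\begin{gather}
-L(\delta(x)+1)\le\log|f'(x)|\le L-\delta(x),\label{der1}\\
|f'(y)|\le|f'(x)|\big(1+\dist(x,y)e^{\delta(x)}\big)^L.\label{der2}
\end{gather}

Precritical points form a countable set, so they do not affect dimensions. Unless stated otherwise, $x$ is a point of $J$ that is not precritical. We write
\[
x_k=f^k(x),\quad a_k=\log|(f^k)'(x)|,\quad\delta_k=\delta(x_k),\quad u_k=a_k+\delta_k,\quad U_n=\max_{k<n}u_k,
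\]
with $U_0=0$, and we display the point when necessary. A time $k$ is a \emph{record} if $u_k\ge U_k$. The following distortion estimate is standard; compare \cite{Tsu}.

\begin{lemma}\label{dist}
There is $\kappa>0$ such that, if $n\ge1$ and $r\sum_{k<n}e^{u_k(x)}\le\kappa$, then $f^n$ is injective on $B(x,r)$ and its image contains $B(x_n,re^{a_n(x)-1})$. Moreover, for $y\in B(x,r)\setminus\{x\}$,
\[
|a_k(y)-a_k(x)|\le1,\quad\Big|\log\frac{\dist(x_k,y_k)}{\dist(x,y)}-a_k(x)\Big|\le1\qquad(k\le n),
\]
and $|\delta_k(y)-\delta_k(x)|\le1$ for $k<n$.
\end{lemma}

\begin{proof}
By Taylor's formula, step $k$ changes each of the two displayed quantities by at most $C\dist(x_k,y_k)e^{\delta_k(x)}$, as long as this number is small. By induction it is at most $Cre^{u_k(x)}$, so the total change is at most $C\kappa$. This proves the estimates. After decreasing $\kappa$ we can apply them to any pair of points of the disc, which gives injectivity. Applying them on the boundary circle gives the claim about the image.
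\end{proof}

The next lemma is \cite[Lemma~1]{P93}.

\begin{lemma}\label{return}
If $x$ and $x_n$, $n\ge1$, are within $e^{-s}$ of the same critical point, then $s\le Ln+C$. Consequently, for $s\ge1$, at most $C(1+m/s)$ times $k\le m$ have $\delta_k\ge s$.
\end{lemma}

\begin{proof}
Let $c$ be the critical point and $B=B(c,2e^{-s})$. The set $f^n(B)$ contains $x_n$ and has diameter at most $Ce^{Ln-2s}$. If $s>Ln+C$, it is contained in $B$, which is impossible.
\end{proof}

\subsection{Covers}

The next lemma plays the role of the pullback construction of \cite{PRS03,PRS04,GPR1}. It works at exponentially small scales and needs no expansion.

\begin{lemma}\label{refine}
Given $\e>0$ and $K\ge1$, there is $C$ such that the following holds for large $m$ and all integers $N\le Km$ and $0\le R\le b\le Km$. Let $X$ be a set of diameter at most $e^{-R}$. Suppose that each $x\in X$ has $U_N\ge b$, and has $\delta_k\ge\e m$ at every record $k<N$ with $u_k>R$. Then $X$ is covered by $m^C$ sets of diameter at most $e^{-b}$.
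\end{lemma}

\begin{proof}
Let $X'\subset X$ have diameter at most $e^{-S}$, where $S$ is an integer with $R\le S<b$. Cut $X'$ into $Cm^4$ pieces of diameter at most $e^{-S}/m^2$. For $x\in X'$ let $k<N$ be the first time with $u_k>S$. Sort the points of each piece according to $k$, a critical point nearest to $x_k$, and the number $S'=\min\{b,\lceil u_k\rceil\}$. There are at most $Cm^2$ classes. If $x,y$ are in one class, Lemma~\ref{dist} applies up to time $k$, and
\[
\dist(x,y)\le e^{1-a_k(x)}\big(e^{-\delta_k(x)}+e^{-\delta_k(y)}\big)\le Ce^{-S'}.
\]
So $X'$ splits into $Cm^6$ sets, each of diameter at most $e^{-S'}$ for its own $S'>S$.

Start with $S=R$ and repeat this step until $S'=b$. The times $k$ that occur for a given point are distinct records with $u_k>R$. By Lemma~\ref{return} the number of steps is bounded in terms of $\e$ and $K$.
\end{proof}

\begin{lemma}\label{count}
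Let $t\ge0$, $\eta>0$ and $K\ge1$. If $\e$ is small and $m$ is large (depending on $\e$), then for all integers $n\le Km$ and $a$ the set
\[
\{x:\lfloor a_n\rfloor=a,\ U_n\le a_n+\e m\}
\]
is covered by at most $e^{nP(t)+ta+\eta m}$ sets of diameter at most $e^{-R}$, where $R=\lceil a+2\e m\rceil$. In particular, this set is empty if $nP(t)+ta+\eta m<0$.
\end{lemma}

\begin{proof}
Let $r=e^{-R}/4$ and let $Z$ be a maximal $2r$-separated subset of the set. It suffices to bound $\#Z$. By Lemma~\ref{dist}, for $x\in Z$ the image $f^n(B(x,r))$ contains a disc of radius $e^{-2\e m-4}$, and $a_n\le a+2$ on $B(x,r)$.

The set $\Crit_n$ has $O(m)$ points. So there is a set $W$ of at most $Ce^{4\e m}$ points, at distance at least $e^{-3\e m}$ from $\Crit_n$, that meets every disc of this radius. The discs $B(x,r)$, $x\in Z$, are disjoint, whence
\[
\#Z\le e^{t(a+2)}\sum_{w\in W}\ \sum_{y\in f^{-n}(w)}|(f^n)'(y)|^{-t}.
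\]
By (P3), each $w\in W$ is joined to $z_1$ by a chain of $C\sqrt\e\,m$ discs whose doubles avoid $\Crit_n$. Continuation along the chain is a bijection $f^{-n}(w)\to f^{-n}(z_1)$. By Koebe's theorem it changes $a_n$ by at most $C\sqrt\e\,m$. Now apply (P2).
\end{proof}

When $\e$ and $m$ are given, call a record $k$ \emph{good} if $\delta_k<\e m$. At a good record, $0\le U_{k+1}=u_k<a_k+\e m$.

\begin{proposition}\label{cover}
Let $t\ge0$, $\eta>0$ and $K\ge1$. If $\e$ is small and $m$ is large, the following holds for all integers $n<N\le Km$, $a$ and $0\le b\le Km$. The set of points for which $n$ is the last good record before $N$, $\lfloor a_n\rfloor=a$ and $U_N\ge b$ is covered by at most $e^{nP(t)+ta+\eta m}$ sets of diameter at most $e^{-b}$. It is empty unless $|a|\le Cm$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{count} with $\eta/2$. A record $k<N$ with $u_k>R$ comes after $n$, so it is not good. If $b>R$, we can therefore refine the cover by Lemma~\ref{refine}.
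\end{proof}

\subsection{Loops}

In this subsection $\alpha^->0$. Compositions of loops are loops, and different loops of equal length have disjoint images. Let $g$ be a loop of length $T$. By Koebe's theorem, $|a_k(y)-a_k(g)|\le C$ for $y\in g(\overline D)$ and $k\le T$. For $k<T$ the set $f^k(g(2D))$ contains no critical point, but it contains a disc of radius $e^{a_k(g)-E(g)}/C$ about $f^k(y_g)$. This gives the first of the inequalities
\begin{equation}\label{loop}
U_T(y_g)\le E(g)+C,\qquad E(g)\ge\alpha^-T.
\end{equation}
The second holds because $y_g$ is periodic.

The next two lemmas turn pieces of orbits into loops. They replace the bridges of \cite{GPR1}. Let $Y$ be the set of points $y\in J$ for which there are no $y'\in D$ and $k\ge0$ with $f^k(y')=y$ and $(f^k)'(y')\ne0$.

\begin{lemma}\label{enter}
The set $Y$ is finite, consists of postcritical points, and satisfies $f^{-1}(Y)\subset Y\cup\Crit$. It is disjoint from every compact expanding set $X\subset J\setminus\Sigma$ with $f(X)=X$.

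Let $w\in J\setminus Y$ and $\rho=\dist(w,Y)$, with $\rho=1$ if $Y=\emptyset$. Then there is a branch of $f^{-k}$, $k\le C$, that maps $B(w,\rho/C)$ into $D$, and on whose image $|a_i|\le C(1+\log(1/\rho))$ for $i\le k$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $f^\ell(\frac12D)\supset J$. Then $Y\subset\Crit_\ell$. The inclusion for $f^{-1}(Y)$ follows from the definition.

Each point of the finite set $Z=X\cap Y$ has a preimage in $Z$, so $f(Z)=Z$. Consider the points that some iterate maps into $Z$ with non-zero derivative. They form a forward invariant subset of $Y$ whose other preimages are critical. This subset lies in $\Sigma$, so $Z=\emptyset$.

If $\rho$ is small, then $B(w,\rho)$ avoids $\Crit_\ell$. A branch of $f^{-\ell}$ sending $w$ into $\frac12D$ then maps $B(w,\rho/2)$ into $D$. The first $\ell$ points of any orbit starting in its image stay at distance at least $e^{-L\ell}\rho/2$ from $\Crit$, and \eqref{der1} applies. For $\rho$ bounded below, use compactness.
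\end{proof}

\begin{lemma}\label{exit}
{\rm(a)} $U_n(x)\ge\lambda n/2$ for all large $n$, uniformly in $x$.

{\rm(b)} For $w\in J$ and $0<r<1/2$ there is a branch of $f^{-k}$, $k\le C\log(1/r)$, that maps $2D$ into $B(w,r)\setminus B(w,r^C)$. On the image of $D$ we have $|a_i|\le C\log(1/r)$ for $i\le k$.
\end{lemma}

\begin{proof}
(a) We have $a_n\le U_n+L$. By Lemma~\ref{dist}, $f^n$ maps $B(x,e^{-U_n}/(Cn))$ into $B(x_n,r_1)$. Now use (P4).

(b) We may assume that $r$ is small. Let $n=\lceil\lambda^{-1}\log(2/r)\rceil$. By (P4), the component of $f^{-n}(B(f^n(w),r_1))$ containing $w$ has diameter at most $r/2$. It contains a preimage of $z_1$ of some order $j$ with $n<j\le n+C$. Since $z_1$ is safe, the corresponding branch of $f^{-j}$ is defined on $B(z_1,e^{-j})$. By (P4) its image lies in $B(w,r)$. A composition of $O(j)$ of the two loops from Section~\ref{s:press} maps $2D$ into $B(z_1,e^{-j})$. This gives a branch with values in $B(w,r)$.

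Precompose it with either of two fixed loops whose images have disjoint closures. The two resulting images are at least $2r^C$ apart, because $f$ is Lipschitz. One of them avoids $B(w,r^C)$. Finally, $a_k\ge-C$ on the image of $D$, and $a_k-Lk\le a_i\le Lk$.
\end{proof}

\begin{lemma}\label{many}
Let $q\in[\alpha^-,\alpha^+]$ and $\e>0$. For arbitrarily large $T$ there are at least $e^{T(h(q)-\e)}$ loops $g$ of length $T$ with $|E(g)-qT|\le\e T$.
\end{lemma}

\begin{proof}
Let $S$ be the set of pairs $(q,\eta)$ for which this holds for every $\e$, with $\eta$ in place of $h(q)$. This set is closed, lies in $[0,L]\times(-\infty,\log\deg f]$, and is stable under decreasing $\eta$. It is convex, because families of loops can be composed and $E(g\circ g')=E(g)+E(g')+O(1)$. By the separation theorem it suffices to prove that $\sup_S(\eta-tq)\ge P(t)$ for every $t$.

Take $X$ as in (P1), with pressure $P_X(t)$; we may assume $f(X)=X$. For a small $r$ and infinitely many $n$ there are $(n,r)$-separated sets $Z\subset X$ with $\sum_{y\in Z}|(f^n)'(y)|^{-t}\ge e^{n(P_X(t)-\e)}$. The branches of $f^{-n}$ along these orbits are defined on discs of a fixed radius and have bounded distortion.

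Losing a factor $Cn$, we may assume that $\lfloor a_n(y)\rfloor$ is constant on $Z$, and that each of $Z$ and $f^n(Z)$ lies in one member of a fixed finite cover of $X$ by very small discs. Compose all these branches with one branch from Lemma~\ref{exit}(b) and one from Lemma~\ref{enter}. We obtain $\#Z$ different loops of a common length $n+O(1)$, with $E=a_n(y)+O(1)$. Letting $n\to\infty$ gives a point of $S$ with $\eta-tq\ge P_X(t)-\e$.
\end{proof}

\section{On negative exponents}\label{s:neg}

Here $f$ is arbitrary. The heart of Theorem~\ref{T4}(a) is that a disc of subexponential size centered on $J$ cannot be contracted exponentially.

\begin{proposition}\label{key}
For every $\sigma>0$ there is $\e>0$ such that, for large $m$, all $n\le m$ and all $x$, the inequality $a_n\le-\sigma m$ implies $U_n\ge\e m$.
\end{proposition}

We argue along sequences of triples $(x,n,m)$ with $n\le m\to\infty$, and we pass to subsequences freely.

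\begin{lemma}\label{near}
If $a_n\le-\theta m$ along such a sequence, with $\theta>0$, then along a subsequence there are times $j<n$ with $u_j\ge-o(m)$ and $\liminf\delta_j/m>0$.
\end{lemma}

\begin{proof}
Put $s=(\log m)^{1/4}$. Let $\psi_k=u_k+k/s$ for $k<n$, and $\psi_n=a_n+n/s$. For $j<n$ let
\[
\Delta_j=\max_{j\le k\le n}\psi_k-\max_{j<k\le n}\psi_k ,
\]
and call $j$ a \emph{peak} if $\Delta_j>0$. At a peak, $\Delta_j\le u_j-a_{j+1}\le2L(\delta_j+1)$. Telescoping and $\psi_0\ge0$ give
\begin{equation}\label{tele}
\sum_{k<n}\Delta_k\ge\theta m-\frac ms,\qquad u_j\ge-\sum_{k<j}\Delta_k-\frac ms\quad\text{at every peak }j.
\end{equation}
We distinguish three kinds of peaks.

\emph{Peaks with $\delta_j\le s^2$.} For $j\le k<n$ we have $a_k-a_j\le u_k-a_j\le s^2-(k-j)/s$. So Lemma~\ref{dist} applies to $B(x_j,r)$ with $r=e^{-2s^2}$. For $j+2s^3\le k<n$ it shows that $f^{k-j}$ maps this disc into $B(x_k,r/2)$. Hence $\dist(x_k,x_j)\ge r/2$. It follows that there are at most $Cs^3e^{4s^2}$ such peaks, and their total contribution to $\sum\Delta_k$ is $o(m)$.

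\emph{Peaks with $\delta_j>s^2$ and $\Delta_j\le s$.} By Lemma~\ref{return} there are $O(m/s^2)$ of them. They also contribute $o(m)$.

\emph{The remaining peaks}, which we call \emph{strong}. Let $c$ be the critical point nearest to $x_j$, and put $B_j=B(c,2e^{-\delta_j})$. By \eqref{der2}, $f(B_j)\subset B(x_{j+1},Ce^{a_{j+1}-u_j})$. For $j<k<n$ we have $u_k\le u_j-s-(k-j)/s$. Since $se^{-s}\to0$, Lemma~\ref{dist} applies at $x_{j+1}$ and gives
\begin{equation}\label{strong}
f^{k-j}(B_j)\subset B\big(x_k,\tfrac1{10}e^{-\delta_k}\big)\qquad(j<k<n).
\end{equation}

Let $j<j'$ be strong peaks with the same $c$, and put $p=j'-j$. By \eqref{strong}, $f^p(B_j)\subset B(c,1.1e^{-\delta_{j'}})$. As $B_j$ is not mapped into itself, $\delta_{j'}\le\delta_j$. Lemma~\ref{return} now gives $\delta_{j'}\le Lp+C$.

We claim that $k:=j'+p\ge n$. Otherwise \eqref{strong} gives $f^p(B_{j'})\subset B(x_k,\frac1{10}e^{-\delta_k})$. This disc contains $f^p(c)$, which is within $1.1e^{-\delta_{j'}}$ of $c$. Hence $0.9e^{-\delta_k}\le1.1e^{-\delta_{j'}}$, and so $f^p(B_{j'})\subset B_{j'}$, which is impossible. Thus $n-j'\le(n-j)/2$.

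Consequently the strong peaks $j_1<j_2<\cdots$ belonging to $c$ are at most $1+\log_2m$ in number, and
\[
\delta_{j_{l+1}}\le\min\{\delta_{j_1},\,L2^{1-l}m+C\}.
\]
If $\delta_{j_1}=o(m)$, then all of them together contribute $o(m)$.

Pass to a subsequence along which $\delta_{j_1}/m$ converges in $[0,\infty]$ for every $c$, counting it as $0$ when $c$ has no strong peak. By \eqref{tele}, at least one limit is positive. Let $j$ be the earliest of the times $j_1$ with a positive limit. Then $\sum_{k<j}\Delta_k=o(m)$, and \eqref{tele} gives $u_j\ge-o(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $a_n\le-\sigma m$ and $U_n=o(m)$ along a sequence. For $0<\theta<\sigma$ let $T(\theta)<n$ be the last time $k\le n$ with $a_k\ge-\theta m$. We may assume that $T(\theta)/m\to\tau(\theta)$ for all rational $\theta$. Let $\tau_0=\lim_{\theta\to0}\tau(\theta)$. Choose $\theta_m\to0$ so slowly that $k_0=T(\theta_m)$ satisfies $k_0/m\to\tau_0$. Then $a_{k_0}=o(m)$. Since $a_k$ grows by at most $L$ in each step,
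\begin{equation}\label{levels}
-a_k\le(\Lambda(\theta)+o(1))m\quad\text{for }k_0\le k\le T(\theta),
\end{equation}
where $\Lambda(\theta)=\theta+L(\tau(\theta)-\tau_0)$ tends to $0$ with $\theta$.

Apply Lemma~\ref{near} to the piece of orbit between the times $k_0$ and $T(\theta)+1$. We get a time $j\le T(\theta)$ with $u_j=o(m)$ and $\delta_j/m\to\ell>0$, where $\ell\le\Lambda(\theta)$ by \eqref{levels}. Choose $\theta'$ with $\Lambda(\theta')<\ell$. By \eqref{levels} again, $j>T(\theta')$. Repeating the argument with $\theta'$ produces an earlier time with a smaller limit.

After $\#\Crit+1$ rounds we have times $i<j$ with the same nearest critical point $c$, and a number $\theta>0$, such that
\[
u_i=o(m),\quad u_j=o(m),\quad 0<\lim\frac{\delta_i}m<\lim\frac{\delta_j}m,\quad a_k<-\theta m\quad(i\le k\le j).
\]

Let $B=B(c,2e^{-\delta_i})$. By \eqref{der2}, $f^{k-i}(B)\subset B(x_k,e^{a_k}w_k)$, where
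\[
w_i=3e^{-u_i},\qquad w_{k+1}=w_k(1+w_ke^{u_k})^L .
\]
Consider the steps $i\le k<j$, as long as $w_k\le e^{\theta m/3}$. If $\delta_k\le\theta m/3$, then $\log w_k$ grows by at most $Le^{-\theta m/3}$. By Lemma~\ref{return} the number of other steps is bounded, and at each of them
\[
\log^+w_{k+1}\le(L+1)\log^+w_k+L(U_n+1).
\]
By induction, $\log^+w_k=o(m)$ up to time $j$. Since $a_j=-\delta_j+o(m)$, we obtain $f^{j-i}(B)\subset B(c,e^{-\delta_j+o(m)})\subset B$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(a)]
Fix $\sigma>0$, and let $\e_0$ be given by Proposition~\ref{key}. Let $0<\e<\e_0/3$. A point with $\lchi<-\sigma$ and $\uchi\le0$ belongs to infinitely many of the sets
\[
X_m=\{x: a_m\le-\sigma m,\ a_k\le\e m\text{ for all }k\le m\}.
\]
Cut the sphere into $Ce^{2R}$ sets of diameter at most $e^{-R}$, where $R=\lceil2\e m\rceil$. Apply Lemma~\ref{refine} with $N=m$ and $b=\lfloor\e_0m\rfloor$. It covers $X_m$ by $m^Ce^{4\e m}$ sets of diameter at most $e^{-b}$. So $\dH\limsup X_m\le4\e/\e_0$. Let $\e\to0$, and then take the union over $\sigma=1,\frac12,\frac13,\dots$

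For the second set, let $\e_0$ correspond to $\sigma=1$, and let $K$ be a large integer. If $a_m\le-Km$, then Proposition~\ref{key}, with $Km$ in place of $m$, gives $U_m\ge\e_0Km$. The same argument with $R=\lceil(L+1)m\rceil$ bounds the dimension by $2(L+1)/(\e_0K)$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(b)]
Consider the family $z^3-3A^2z+B$, $(A,B)\in\mathbb C^2$, with critical points $c_\pm=\pm A$. Let $M$ be the set of parameters for which both critical points land on repelling cycles. It contains $(1,0)$. It is countable, because a pair of critical orbit relations defines a bounded, hence finite, algebraic set. Consider the open conditions
\[
(\ast)_k^\pm\qquad c_\mp\in f^n\big(B(c_\pm,e^{-kn})\big)\ \text{ for some }n\ge k .
\]

Each of them is dense in $\overline M$. To see this for $(\ast)^+_k$, take a point of $M$. The orbit relation of $c_-$ defines an algebraic curve through it. Parametrize a local branch of this curve by a small disc, in such a way that some preimage $w$ of $c_-$ is also holomorphic there. The functions $f^n(c_+)$ do not form a normal family on the disc. Otherwise $c_+$ would keep landing on its repelling cycle, and $M$ would be uncountable. By Montel's theorem, for some $n\ge k$ the function $f^n(c_+)$ meets $c_-$ or $w$. Such a parameter lies in $M$ and satisfies $(\ast)_k^+$.

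The conditions $\dist(c_\pm,J)<1/k$ are also open, and they hold on $M$. By Baire's theorem there is a map $f$ with $c_\pm\in J$ that satisfies all the conditions $(\ast)_k^\pm$.

Let $c_1,c_2,\dots$ alternate between $c_+$ and $c_-$. We define inductively closed discs $B_j=\overline B(c_j,e^{-k_jn_j})$ and times $t_j=n_1+\dots+n_{j-1}$. Choose $k_j\ge t_j+j$ so large that, whatever $n_j\ge1$ is, $B_j\subset f^{n_{j-1}}(B_{j-1})$ (if $j>1$) and $B_j\cap\Crit_{t_j}\subset\{c_j\}$. Then choose $n_j\ge k_j$ such that $f^{n_j}(B_j)$ is a neighborhood of $c_{j+1}$.

By compactness there is $x\in J$ with $x_{t_j}\in B_j$ for all $j$. If $x$ were precritical, then $x_{t_j}=c_j$ for all large $j$. A critical point in $J$ would then be periodic, which is impossible. For $t_j<t\le t_{j+1}$ we have $t\le2n_j$, and \eqref{der1} gives $a_t\le Lt-k_jn_j+C\le(L-k_j/2)t+C$. Hence $\chi(x)=-\infty$.
\end{proof}

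\section{Upper bounds for the dimension}\label{s:up}

\subsection{The upper exponent}

The following bound is of the same kind as the bound $F(\beta)$ in \cite{GPR2}. We prove it for all rational maps.

\begin{proposition}\label{up1}
For $\beta>0$ and $t\le t_0$ we have $\dH\{\uchi\ge\beta\}\le\max\{0,t+P(t)/\beta\}$.
\end{proposition}

\begin{proof}
Let $0<\beta'<\beta$, $\eta>0$ and $s>\max\{0,t+(P(t)+\eta)/\beta'\}$. A point of the set has $a_m\ge\beta'm$ for infinitely many $m$. We cover such points by sets whose diameters, raised to the power $s$, have an exponentially small sum.

Let $0\le t\le t_0$, so that $P(t)\ge0$. For large $m$, time $0$ is a good record. Apply Proposition~\ref{cover} with $N=m+1$ and $b=\max\{a,\lfloor\beta'm\rfloor\}$. For each of the $O(m^2)$ pairs $(n,a)$ the sum is at most
\[
e^{nP(t)+ta+\eta m-sb}\le e^{m(P(t)+\eta)-(s-t)b},
\]
which is exponentially small.

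Let $t<0$. We use the five point theorem (see \cite{Zal}): there is $M$ such that a holomorphic map $\phi$ from a small disc $B(x,r)$ to the sphere with $|\phi'(x)|\ge M/r$ takes one of the values $z_1,\dots,z_5$ at a point where $|\phi'|\ge1/r$. (Otherwise Zalcman rescaling produces a non-constant meromorphic function on $\mathbb C$ with five totally ramified values.)

Put $r=Me^{-\beta'm}$ and fix a small $\rho>0$. Take a maximal $2r$-separated set of points with $a_m\ge\beta'm$ and $\dist(x,\Sigma)\ge2\rho$. Each of the disjoint discs $B(x,r)$ contains a point of $f^{-m}\{z_1,\dots,z_5\}$ that lies outside $B(\Sigma,\rho)$ and has $|(f^m)'|\ge1/r$. By (P2) there are at most $Cr^{-t}e^{m(P(t)+\eta)}$ such discs. Their doubles give the required cover. Finally let $\rho\to0$ and recall that $\Sigma$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
As $\alpha^-=0$, we have $P(t)=0$ for $t\ge t_0$. So the infimum of $t+P(t)/\beta$ over $t\le t_0$ equals $F(\beta)$. The first formula now follows from Proposition~\ref{up1} and \eqref{known}.

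The Julia set is the union of $\cL(0)$, $\{\uchi>0\}$ and $\{\lchi<0,\uchi\le0\}$. The last set has dimension zero by Theorem~\ref{T4}(a). The second has dimension at most $t_0$, by Proposition~\ref{up1} with $t=t_0$. Since $\dH\cL(0)\ge t_0$ by \eqref{known}, we get $\dH\cL(0)=\dH J$.
\end{proof}

\subsection{The lower exponent}

From now on $\alpha^->0$, $\beta\in[\alpha^-,\alpha^+]$ and $-\infty<\alpha\le\beta$.

\begin{proposition}\label{up2}
$\dH\{\lchi\le\alpha,\ \uchi\le\beta\}\le G(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Fix $s>G(\alpha,\beta)$ and an integer $K\ge2$ with $s\lambda K/2>P(0)$. Let $X_m(\e)$ be the set of points with
\[
a_m\le(\alpha+\e)m,\quad a_k\le\beta k+\e m\ \ (k\le Km),\quad\dist(x,Y\cup\Crit)>e^{-\e m}.
\]
Up to a countable set, the set in the statement lies in $\limsup_mX_m(\e)$.

For $x\in X_m(\e)$ time $0$ is a good record. Let $N$ be the first good record in $(m,Km)$, or $N=Km$ if there is none. Let $n\le m$ be the last good record before $N$. Put
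\[
a=\lfloor a_n\rfloor,\qquad b=\lfloor\min\{U_N,\lambda Km/2\}\rfloor .
\]

\emph{Claim. There are a finite set $\mathcal T\subset[0,\infty)$ and $\eta>0$ such that, for all small $\e$ and all large $m$ (depending on $\e$), every $x\in X_m(\e)$ satisfies}
\[
\min_{t\in\mathcal T}\big(nP(t)+ta\big)\le sb-2\eta m .
\]

The claim implies the proposition. Indeed, there are only polynomially many quadruples $(n,N,a,b)$. For each one that occurs, Proposition~\ref{cover} gives a cover for which the sum of the $s$-th powers of the diameters is at most $e^{-\eta m}$.

Suppose that the claim is false. Then there is a sequence of triples $(x,\e,m)$ with $\e\to0$ and $\e m/\log m\to\infty$, along which $n/m\to\nu$, $a/m\to A$, $b/m\to B$ and
\begin{equation}\label{bad}
\nu P(t)+tA\ge sB\qquad\text{for all }t\ge0 .
\end{equation}
Lemma~\ref{exit}(a) gives $B>0$. Taking $t=0$ in \eqref{bad} shows that $\nu>0$ and $B<\lambda K/2$. By Lemma~\ref{exit}(a) again, $N<Km$ eventually. So $N$ is a good record and $b=\lfloor U_N\rfloor$. Put $q=A/\nu\le\beta$.

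We now close the piece of orbit from $x_n$ to $x_N$ to a loop. By Lemma~\ref{dist}, $f^n$ is injective on $B(x,e^{-a_n-2\e m})$, and the image contains $B(x_n,e^{-2\e m-1})$. The first disc avoids $Y$ because $a_n>-\e m$. Since $f^{-1}(Y)\subset Y\cup\Crit$, we conclude that $\dist(x_n,Y)\ge e^{-2\e m-1}$.

Next apply Lemma~\ref{dist} up to time $N$, and note that $a_n\le u_N<a_N+\e m$. It follows that the branch of $f^{-(N-n)}$ along the orbit is defined on $B(x_N,e^{-4\e m})$, and maps this disc into $B(x_n,e^{2-3\e m})$. Compose it with a branch from Lemma~\ref{exit}(b) at $x_N$ and a branch from Lemma~\ref{enter} at $x_n$. The result is a loop $g$.

The two added pieces have length $O(\e m)$, and they change the numbers $a_k(g)$ by $O(\e m)$. On the middle piece these numbers equal $a_k(x)-a_n(x)+O(\e m)$, $n\le k\le N$. Using $a_N\le U_N+L$ and the definition of $X_m(\e)$, we get
\begin{align*}
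E(g)&\le b-a+O(\e m),\\
I_\alpha(g)&\ge\alpha(m-n)-(a_m-a_n)-O(\e m)\ge a-\alpha n-O(\e m),\\
O_\beta(g)&\le\beta n-a+O(\e m).
\end{align*}
Dividing by $n$ shows that $q+\omega(q)\le B/\nu$.

By \eqref{bad} and \eqref{hplus} there is $q'\in[\alpha^-,q]$ with $h(q')\ge sB/\nu$. Since $\omega$ is non-decreasing, $s\le h(q')/(q'+\omega(q'))\le G(\alpha,\beta)$, a contradiction.
\end{proof}

\begin{corollary}\label{upper}
$\dH\cL(\alpha,\beta)\le\min\{F(\beta),G(\alpha,\beta)\}$.
\end{corollary}

\begin{proof}
For $t\le t_0$ the dimension is at most $t+P(t)/\beta$ by Proposition~\ref{up1}. For $t\ge t_0$ we have $P(t)\le0$, so $G(\alpha,\beta)\le\sup_{q\le\beta}F(q)\le t+P(t)/\beta$. Apply Proposition~\ref{up2} and take the infimum over all $t$.
\end{proof}

\section{Lower bounds for the dimension}\label{s:low}

\subsection{Construction of a Cantor set}

The construction follows the pattern of the w-measures in \cite{GPR1}. The new feature is the insertion of single long loops.

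\begin{proof}[Proof of Theorem~\ref{T2}]
By Corollary~\ref{upper} it remains to show that, for each $q\in[\alpha^-,\beta]$,
\[
\dH\cL(\alpha,\beta)\ge\min\Big\{F(\beta),\frac{h(q)}{q+\omega(q)}\Big\}.
\]
If $q\le\alpha$, this follows from \eqref{known}, since $F(\alpha)\ge\min\{F(q),F(\beta)\}$. So let $q>\alpha$, let $w,g_i,n_i$ satisfy \eqref{omega}, and let $0<s<\min\{F(\beta),h(q)/(q+w)\}$. Replacing $n_i$ by $I_\alpha(g_i)/(q-\alpha)$ preserves \eqref{omega}. After this change, for all $k$ up to the length of $g_i$,
\begin{equation}\label{band}
\alpha(n_i+k)\le qn_i+a_k(g_i)\le\beta(n_i+k)+o(n_i),
\end{equation}
with equality on the left for some $k$.

Let $\mathcal A_j$ and $\mathcal B_j$ be families of loops given by Lemma~\ref{many} for $q$ and $\beta$ respectively, with $\e=1/j$ and with lengths at least $j$. We build a sequence of families $\mathcal F_1,\mathcal F_2,\dots$ in stages. Call the sum of the lengths used so far the elapsed time. Stage $j$ has three parts.
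\begin{enumerate}
\item Repeat $\mathcal B_j$ until the elapsed time exceeds $j$ times the sum of its value before this stage and the lengths of $\mathcal A_j$ and $\mathcal B_{j+1}$.
\item Choose $i\ge j$ such that $n_i$ exceeds $j$ times the elapsed time. Repeat $\mathcal A_j$ until the elapsed time first exceeds $n_i$.
\item Use the family $\{g_i\}$ once.
\end{enumerate}
Let $t_k$ be the elapsed time after $k$ families, and let $M_k=\prod_{l\le k}\#\mathcal F_l$. Define
\[
Z=\bigcap_{k}\ \bigcup_{\phi_1\in\mathcal F_1,\dots,\phi_k\in\mathcal F_k}\phi_1\circ\dots\circ\phi_k(\overline D)\subset J,
\]
and let $\mu$ be the measure that gives mass $1/M_k$ to each set of level $k$.

Let $x\in Z$. Each loop $\phi$ contributes $E(\phi)+O(1)$ to $a_t(x)$. The errors add up to $o(t)$, because the lengths tend to infinity. The loops in parts (1) and (2) have length $o(t)$ when they are used at time $t$. So, up to $o(1)$, the average $a_t(x)/t$ moves monotonically from its previous value to $\beta$ during part (1), and from $\beta$ to $q$ during part (2). During part (3) it stays in $[\alpha,\beta]$ and reaches $\alpha$, by \eqref{band}. Hence $Z\subset\cL(\alpha,\beta)$.

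Next consider $\log M_k-s\,a_{t_k}(x)$. At late stages it increases with each step of parts (1) and (2), because $h(\beta)>s\beta$ and $h(q)>sq$. After part (3) it is at least $n_i\big(h(q)-s(q+w)-o(1)\big)>0$. So it is positive for all large $k$. Moreover $\log\#\mathcal F_{k+1}=o(t_k)$, and $a_{t_k}(x)\ge\alpha^-t_k-C$ by \eqref{loop}. Therefore
\[
\log M_k\ge(s-o(1))\,a_{t_{k+1}}(x).
\]

By Koebe's theorem, the disc of radius $\rho_k=e^{-a_{t_k}(x)}/C$ about $x$ lies in the corresponding set $\phi_1\circ\dots\circ\phi_k(2D)$. It therefore meets only one set of level $k$. For $\rho_{k+1}\le r<\rho_k$ we get $\mu(B(x,r))\le1/M_k\le r^{s-o(1)}$. The mass distribution principle gives $\dH Z\ge s$.
\end{proof}

\subsection{Excursions near a critical point}

\begin{proof}[Proof of Corollary~\ref{C1}]
Formula \eqref{classical} holds if $\alpha^-=0$, by Theorem~\ref{T1}. It holds if $\alpha^-=\alpha^+$ or $J\cap\Crit=\emptyset$, by \cite{GPR1,GPRR}.

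In the remaining case, choose a critical point $c\in J$ that is not postcritical. One exists because no critical point in $J$ is periodic. Then $c\notin Y$. For large $\Delta$, compose a branch into $B(c,e^{-\Delta})$ from Lemma~\ref{exit}(b) with a branch from Lemma~\ref{enter}. We get a loop of length $O(\Delta)$ with $I_\alpha\ge\Delta-O(1)$. Hence, with $C$ independent of $\alpha$ and $\beta$,
\begin{equation}\label{linear}
\omega(q)\le C(q-\alpha)\quad\text{if }\alpha<q\text{ and }q+C(q-\alpha)\le\beta .
\end{equation}

The function $h$ is positive on $(\alpha^-,\alpha^+)$. Fix $\beta$ in this interval and take $q$ slightly larger than $\alpha^-$. By \eqref{linear} and Theorem~\ref{T2}, $\dH\cL(\alpha,\beta)>0$ for all $\alpha\le\alpha^-$ close to $\alpha^-$. This proves the last assertion. It also contradicts \eqref{classical} at $\alpha=\alpha^-$ if $h(\alpha^-)=0$.

Suppose that $h(\alpha^-)>0$, so that $P(t)+t\alpha^->0$ for all $t$. For topological Collet--Eckmann maps, $P$ is real analytic on a neighborhood of every $t\ge0$ with this property \cite{PRL}. It is always real analytic on $(-\infty,0)$ \cite{MS}. As $\alpha^-<\alpha^+$, it is therefore not affine on any half-line. So $h$ has infinite slope at $\alpha^-$. We can thus choose $\beta$ with $F(\beta)>F(\alpha^-)$, and then \eqref{linear} gives $G(\alpha^-,\beta)>F(\alpha^-)$. Again \eqref{classical} fails.
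\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $G_0$ denote the maximum over $c$ in the statement. For a critical point $c\in J$ write $v=f(c)$ and $d=d_c$. Since $\chi_c$ is finite, \eqref{der1} gives $\delta_i(v)=o(i)$. Thus both $a_i(v)$ and $u_i(v)$ equal $\chi_ci+o(i)$, and $\chi_c>0$ by Lemma~\ref{exit}(a). No critical point in $J$ is postcritical, so $c\notin Y$.

\emph{Step 1: $G\ge G_0$.} For large $\Delta$ let $k=\lfloor d\Delta/\chi_c\rfloor$. By Lemma~\ref{dist}, $f^k$ maps a disc of radius $e^{-d\Delta+o(\Delta)}$ about $v$ injectively and with bounded distortion. The image contains $B(v_k,r)$, where $r=e^{-o(\Delta)}$. Pull back to $v$ the branch that Lemma~\ref{exit}(b) gives for $B(v_k,r)$. Its image is a simply connected domain all of whose points are at distance $e^{-d\Delta+o(\Delta)}$ from $v$. So it can be pulled back once more, to distance $e^{-\Delta+o(\Delta)}$ from $c$. Complete it to a loop $g$ by Lemma~\ref{enter}.

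Up to errors $o(\Delta)$, the sequence $a_i(g)$ drops at once to $-(d-1)\Delta$, and then rises with slope $\chi_c$ to the value $\Delta$. Up to the same errors,
\[
E(g)=\Delta,\qquad I_\alpha(g)\ge(d-1)\Delta,\qquad O_\beta(g)=\gamma_c\Delta .
\]
Taking $n=\Delta/\sigma$ in \eqref{omega} shows that $\omega(\alpha+(d-1)\sigma)\le\sigma$ for every admissible $\sigma>0$. This also holds for $\sigma=0$, so $G\ge G_0$.

\emph{Step 2: the shape of a loop.} Let $q\in[\alpha^-,\beta]$, and let $w,g_i,n_i$ satisfy \eqref{omega}. We drop the index $i$, pass to subsequences freely, and use the notation $a_k,\delta_k,u_k$ for the orbit of $y_g$. By \eqref{loop}, the length $T$ of $g$ and all these numbers, for $k<T$, are $O(n)$. Call a sequence of times $k\le T$ \emph{free} if $a_k\ge U_k-o(n)$.

Given $0<k\le T$, let $j$ be the last record before $k$, so that $U_k=u_j$. If $\delta_j=o(n)$, then Proposition~\ref{key}, applied to the piece of orbit from $j$ to $k$, shows that $k$ is free.

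Otherwise we may assume that $\delta_j/n$ has a positive limit. Let $c$ be the nearest critical point at time $j$. Let $p\ge1$ be the first integer with $u_{p-1}(v)>d\delta_j-\sqrt n$. Then $p=d\delta_j/\chi_c+o(n)$. Lemma~\ref{dist}, applied at $v$, gives
\begin{equation}\label{shadow}
\begin{aligned}
a_{j+l}&=a_j-(d-1)\delta_j+\chi_cl+o(n)&&(1\le l\le p),\\
u_{j+l}&\le u_j-\sqrt n+C&&(1\le l<p).
\end{aligned}
\end{equation}
Since $a_T\ge u_j-C$ by \eqref{loop}, we have $j+p\le T$. Also $a_{j+p}=u_j+o(n)$, so $j+p$ is free. If $k\ge j+p$, then Proposition~\ref{key}, applied to the piece from $j+p$ to $k$, shows that $k$ is free. If $k<j+p$, then $k$ is not a record.

In particular every record is free. We conclude that either $k$ is free, or $j<k<j+p$, where $j$ and $j+p$ are free and \eqref{shadow} holds.

\emph{Step 3: the upper bound for $G$.} For a free time $j$ put $q^*=\lim(qn+a_j)/(n+j)$. Then $q^*\le\beta$ by \eqref{omega}. By the last assertion of Lemma~\ref{count}, $jP(t)+ta_j\ge-o(n)$ for each $t\ge0$. Hence $q^*\ge\alpha^-$, and
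\begin{equation}\label{absorb}
n\,h(q)\le(n+j)\,h_+(q^*)+o(n).
\end{equation}

By \eqref{omega} there are times $k$ with $qn+a_k\le\alpha(n+k)+o(n)$. Suppose that $k$ is not free. The expression for $a_{j+l}$ in \eqref{shadow} is affine in $l$ up to $o(n)$, so we may replace $k$ by $j+1$ or by the free time $j+p$. Two cases remain.

If $k$ is free, use it in \eqref{absorb}. Then $q^*\le\alpha$, and $a_k\le E(g)+O(1)$ by \eqref{loop}. Therefore
\[
\frac{h(q)}{q+w}\le\frac{h_+(q^*)}{q^*}\le\sup_{q'\le\alpha}F(q').
\]

If $k=j+1$, put $\sigma^*=\lim\delta_j/(n+j)$. The choice of $k$ gives $q^*\le\alpha+(d-1)\sigma^*$. The bound on $O_\beta(g)$, used at the times $j$ and $j+p$, gives $q^*+\gamma_c\sigma^*\le\beta$. Since $u_j\le E(g)+C$, we obtain from \eqref{absorb} and \eqref{hplus} that
\[
\frac{h(q)}{q+w}\le\frac{h(q')}{q'+\sigma^*}\qquad\text{for some }q'\in[\alpha^-,q^*].
\]
If $q'\le\alpha$, the right side is at most $F(q')$. Otherwise $\sigma=(q'-\alpha)/(d-1)\le\sigma^*$ is admissible, and the right side is at most $G_0$.

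We have shown that $G_0\le G\le\max\{G_0,\sup_{q'\le\alpha}F(q')\}$, with $q'\ge\alpha^-$ in the supremum. For $\alpha^-\le q'\le\alpha$ we have $\min\{F(q'),F(\beta)\}\le F(\alpha)\le G_0$. Hence $\min\{F(\beta),G\}=\min\{F(\beta),G_0\}$, and Theorem~\ref{T2} completes the proof.
\end{proof}

\begin{remark}\label{rem}
For the non-exceptional map $f(z)=z^2+i$ we have $\alpha^->0$, $d_c=2$, $\chi_c=\frac54\log2$ and $h(\log2)=\log2$. Theorem~\ref{T3}, with $\beta=\log2$ and $\sigma=\beta-\alpha$, gives
\[
\dH\cL(\alpha,\log2)\ge\frac{\log2}{2\log2-\alpha}>0\qquad\text{for every real }\alpha\le\log2 .
\]
For maps of unions of intervals, \cite[Theorem~2]{GPR2} also states the upper bound $\max\{0,F(\alpha^\sharp)\}$, where $\alpha^\sharp=\beta/(1+(\beta-\alpha)/\alpha^+)$. Since $\alpha^\sharp\to0$ as $\alpha\to-\infty$, the example shows that this bound cannot hold for rational maps for all $\alpha\le\beta$. No result of \cite{GPR2} is used in our proofs.
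\end{remark}

\begin{thebibliography}{GPRR}

\bibitem[Ar]{Ari} Y. Arima, \emph{Existence of the Lyapunov exponent for $S$-unimodal maps}, arXiv:2607.04187.

\bibitem[BPS]{BPS} L. Barreira, Ya. Pesin, J. Schmeling, \emph{On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity}, Chaos 7 (1997), 27--38.

\bibitem[GPR1]{GPR1} K. Gelfert, F. Przytycki, M. Rams, \emph{On the Lyapunov spectrum for rational maps}, Math. Ann. 348 (2010), 965--1004; arXiv:0809.3363.

\bibitem[GPR2]{GPR2} K. Gelfert, F. Przytycki, M. Rams, \emph{Lyapunov spectrum for multimodal maps}, Ergodic Theory Dynam. Systems 36 (2016), 1441--1493. Statements are quoted from arXiv:1406.4731.

\bibitem[GPRR]{GPRR} K. Gelfert, F. Przytycki, M. Rams, J. Rivera-Letelier, \emph{Lyapunov spectrum for exceptional rational maps}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 631--656; arXiv:1012.2593.

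\bibitem[HV]{HV} R. Hill, S. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. 119 (1995), 175--198.

\bibitem[Ji]{Ji} H. Ji, \emph{Shrinking target problems for non-uniformly hyperbolic rational maps}, arXiv:2611.38653.

\bibitem[LPS]{LPS} G. Levin, F. Przytycki, W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent. Math. 205 (2016), 363--382.

\bibitem[MS]{MS} N. Makarov, S. Smirnov, \emph{On ``thermodynamics'' of rational maps I. Negative spectrum}, Comm. Math. Phys. 211 (2000), 705--743.

\bibitem[P1]{P93} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. 119 (1993), 309--317.

\bibitem[P2]{P99} F. Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. 351 (1999), 2081--2099.

\bibitem[P3]{P18} F. Przytycki, \emph{Thermodynamic formalism methods in one-dimensional real and complex dynamics}, Proc. ICM 2018; arXiv:1806.06186.

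\bibitem[PR]{PRL} F. Przytycki, J. Rivera-Letelier, \emph{Nice inducing schemes and the thermodynamics of rational maps}, Comm. Math. Phys. 301 (2011), 661--707.

\bibitem[PRS1]{PRS03} F. Przytycki, J. Rivera-Letelier, S. Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. 151 (2003), 29--63.

\bibitem[PRS2]{PRS04} F. Przytycki, J. Rivera-Letelier, S. Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004), 891--914.

\bibitem[Ts]{Tsu} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. 111 (1993), 113--137.

\bibitem[We]{Wei} H. Weiss, \emph{The Lyapunov spectrum for conformal expanding maps and Axiom-A surface diffeomorphisms}, J. Statist. Phys. 95 (1999), 615--632.

\bibitem[Za]{Zal} L. Zalcman, \emph{Normal families: new perspectives}, Bull. Amer. Math. Soc. 35 (1998), 215--230.

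\end{thebibliography}

\end{document}
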